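\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[bottom=3cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\renewcommand{\H}{\mathcal H}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arcosh}{arcosh}
\allowdisplaybreaks

\begin{document}

\title[Confined surfaces of large area]{Confined surfaces of large area and the quantisation of Willmore's energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w(a)$ be the least Willmore energy of a surface of area $a$ in the unit ball. We determine the behaviour of $w$ on both sides of every critical area $4\pi k$, $k\geq2$. For bounded genus, $w(4\pi k+\delta)=4\pi k+\Theta\,\delta^{1/2}+o(\delta^{1/2})$, where $\Theta$ comes from a fourth order obstacle problem on the plane and does not depend on $k$, while $4\pi k-w(4\pi k-\delta)$ has order $\delta^2/|\log\delta|$. The main tool is a quantisation inequality whose constant depends neither on the topology nor on the number of sheets. It also shows that $w(a)-a$ approaches a non-constant $4\pi$-periodic function as $a\to\infty$.
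\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Willmore energy of a closed surface $\Sigma$ in $\R^3$ is
\[
\W(\Sigma)=\frac14\int_\Sigma H^2\d\H^2,
\]
where $H$ is the sum of the principal curvatures. It is the basic model for the bending of a membrane. Motivated by membranes in cells which have far more area than the wall enclosing them, M\"uller and R\"oger \cite{MR} asked how the least energy of a sphere embedded in the unit ball depends on its area, especially when the area is large. To include other topological types, we set
\[
\M_a^g=\big\{\Sigma\subset B_1(0)\ \big|\ \Sigma\text{ smooth, closed, connected, embedded},\ |\Sigma|=a,\ \mathrm{genus}(\Sigma)\leq g\big\}
\]
and $w_g(a)=\inf_{\M_a^g}\W$ for $g\in\{0,1,\dots,\infty\}$. It is shown in \cite{MR} that $w_0(a)\geq a$, with equality exactly at the \emph{critical areas} $a=4\pi k$, $k\in\N$, and that for small $\delta>0$
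\[
w_0(4\pi k+\delta)\leq4\pi k+C\delta^{1/2}\quad\text{for all }k,\qquad w_0(4\pi+\delta)\geq4\pi+c\,\delta^{1/2}.
\]
M\"uller and R\"oger expect the first critical area to be the model for the others. Their lower bound, however, rests on the rigidity estimates of De Lellis and M\"uller \cite{DM1,DM2}, which describe a single nearly round sphere. For $k\geq2$, competitors consist of $k$ sheets joined by necks on which curvature concentrates, and these estimates do not apply. To our knowledge, no quantitative improvement of $w_0(a)\geq a$ was known near $4\pi k$ for any $k\geq2$, and it was not known whether $w_0(a)-a$ tends to zero as $a\to\infty$. Related confinement problems are studied in \cite{Poz,WojH}.

We answer these questions. Everything follows from, or starts with, one inequality.

\begin{theorem}\label{theorem quantisation}
There is a universal constant $C$ with the following property. If $\Sigma$ is a smooth closed surface immersed in $\overline{B_1(0)}$ and $\eps=\W(\Sigma)-|\Sigma|$, then there is $k\in\N$ such that
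\[
|\Sigma|\leq4\pi k+C\eps^2\qquad\text{and}\qquad\W(\Sigma)\geq4\pi k-C\eps^2 .
\]
\end{theorem}

Thus the interval $[\,|\Sigma|,\W(\Sigma)]$ contains a multiple of $4\pi$, up to an error which is quadratic in its length. The next two theorems show that neither exponent can be raised.

Our approach is modelled on Wojtowytsch's analysis of curves in the disc \cite{Woj}. There, a bump gains length through the square of its slope and loses length in proportion to its depth. Balancing these effects leads to a scale-invariant obstacle problem on the line, whose cost is concave in the excess length and therefore favours a single bump. For surfaces, the corresponding functionals are
\[
L(\phi)=\int_{\R^2}\frac{|\nabla\phi|^2}2-2\phi\d x,\qquad\E(\phi)=\frac14\int_{\R^2}|\Delta\phi|^2\d x,
\]
and concavity also favours a single \emph{sheet}.

\begin{theorem}\label{theorem above}
Let $g<\infty$ and $k\geq2$. As $\delta\searrow0$,
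\[
w_g(4\pi k+\delta)=4\pi k+\Theta\,\delta^{1/2}+o(\delta^{1/2}),
\]
where
\[
\Theta=\inf\big\{\E(\phi)\ \big|\ \phi\in C_c^\infty(\R^2),\ \phi\geq0,\ L(\phi)=1\big\}\in(0,\infty).
\]
\end{theorem}

Below a critical area, the energy is governed by the necks instead.

\begin{theorem}\label{theorem below}
Let $g<\infty$ and $k\geq2$. There is $C=C(g,k)$ such that, as $\delta\searrow0$,
\[
\frac{1-o(1)}{128\pi}\,\frac{\delta^2}{|\log\delta|}\leq4\pi k-w_g(4\pi k-\delta)\leq C\,\frac{\delta^2}{|\log\delta|}.
\]
\end{theorem}

This has no counterpart at $k=1$, where $w_g(4\pi-\delta)=4\pi$. Nearly coincident spheres joined by a catenoid also occur for small isoperimetric ratio \cite{KL}. Finally, the uniformity of Theorem \ref{theorem quantisation} lets us pass to the limit of large area.

\begin{theorem}\label{theorem large area}
There are universal constants $c,C>0$ such that $e_g(a)=w_g(a)-a$ satisfies
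\[
c\,\delta^{1/2}\leq e_g(4\pi k+\delta)\leq C\delta^{1/2},\qquad\max\{c\,\delta,\ \delta-C\delta^2\}\leq e_g(4\pi k-\delta)\leq\delta
\]
for all $g\leq\infty$, $k\in\N$ and $0\leq\delta\leq2\pi$. Moreover, $e_g(a+4\pi j)$ is non-increasing in $j\in\N$. Its limit is a $4\pi$-periodic function of $a$ which obeys the same bounds, and hence vanishes exactly at the critical areas.
\end{theorem}

For the large length limit of plane curves, see \cite{Woj,Mug}.

Two ingredients are needed beyond the ideas of \cite{Woj}. The first replaces the estimates of De Lellis and M\"uller: we show by a Calder\'on--Zygmund decomposition that the number of sheets over a point of $S^2$ has an almost integer mean. This is a quantitative relative of Allard's integrality and constancy results \cite{All1,All2}. Estimates of this kind with constants depending on the multiplicity can be found in \cite{Men}. The second is that, for bounded genus, the necks are logarithmically too weak to couple the sheets. Here we borrow the choice of a short level set of the slope from Simon's graphical decomposition \cite{Sim}.

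Section \ref{section review} collects known facts and introduces coordinates. Theorem \ref{theorem quantisation} is proved in Section \ref{section quantisation}. Section \ref{section plane} treats the problem on the plane, Section \ref{section critical} contains the proofs of Theorems \ref{theorem above} and \ref{theorem below}, and Section \ref{section large area} that of Theorem \ref{theorem large area}. We summarise the results and what remains open in Section \ref{section conclusion}. The appendix proves the elementary properties from Section \ref{section review}.

\section{Review of Confined Surfaces}\label{section review}

All surfaces are smooth and closed. We write $\nu$ for a local unit normal, $A$ for the second fundamental form and $\vec H=-H\nu$. We use three classical facts.
\begin{enumerate}
\item (Michael--Simon \cite{MS}) Lipschitz functions on $\Sigma$ satisfy $\|f\|_{L^2}\leq C\int_\Sigma|\nabla f|+|H|\,|f|$ with a universal constant.
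\item (Simon \cite{Sim}) $|\Sigma\cap B_r(x)|\leq C\,\W(\Sigma)\,r^2$ for all $x$ and $r$, with a universal constant.
\item (Gauss--Bonnet) $\int_\Sigma|A|^2\leq4\W(\Sigma)+8\pi g$ for $\Sigma\in\M^g_a$.
\end{enumerate}
The first two parts of the following lemma are from \cite{MR}, and the third adapts a construction from there.

\begin{lemma}\label{lemma basics}
\begin{enumerate}
\item With $x^T$ the tangential part of the position vector,
\begin{equation}\label{eq excess}
\eps=\W(\Sigma)-|\Sigma|=\int_\Sigma\Big(\frac H2-x\cdot\nu\Big)^2+|x^T|^2+1-|x|^2\d\H^2 .
\end{equation}
\item If $\Sigma\subset\overline{B_1(0)}$ is connected and embedded, has genus at most $g$ and $|\Sigma|>a$, then $w_g(a)\leq\W(\Sigma)$. In particular, $w_g$ is non-decreasing.
\item $w_g(a+4\pi)\leq w_g(a)+4\pi$.
\end{enumerate}
\end{lemma}

We write points $x\neq0$ as $x=e^{-\rho}y$ with $y\in S^2$, so that confinement means $\rho\geq0$. The conformal metric $|x|^{-2}\mathrm dx^2$ is the product metric on the cylinder $S^2\times\R$. For a surface which avoids the origin, let $\sigma$, $h$ and $n=(n',n_\rho)$ be its area measure, mean curvature and unit normal in the cylinder, and let $\Pi(x)=y$. Unless stated otherwise, derivatives and integrals on $\Sigma$ refer to this metric. We have
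\[
\mathrm d\sigma=|x|^{-2}\mathrm d\H^2,\qquad n_\rho=-y\cdot\nu,\qquad h=|x|H+2n_\rho,\qquad\Delta\rho=-h\,n_\rho .
\]
The \emph{slope} is $\tau=|\nabla\rho|=|n'|=|x^T|/|x|$. We abbreviate
\[
Q=\int_\Sigma h^2\d\sigma,\qquad T=\int_\Sigma\tau^2\d\sigma,\qquad I=\int_\Sigma\rho\d\sigma,\qquad m=\max_\Sigma\rho .
\]
Since $\int hn_\rho\d\sigma=0$, expanding $\W=\frac14\int(h-2n_\rho)^2\d\sigma$ gives the exact identities
\begin{equation}\label{eq cylinder}
\W(\Sigma)=\int_\Sigma\frac{h^2}4+n_\rho^2\d\sigma=\sigma(\Sigma)+\frac Q4-T,\qquad|\Sigma|=\sigma(\Sigma)-\int_\Sigma1-e^{-2\rho}\d\sigma .
\end{equation}

\section{Quantisation of the Area}\label{section quantisation}

In this section, $\Sigma$ is immersed in $\overline{B_1(0)}$ and all constants are universal. We first show that slope cannot be produced without both depth and curvature.

\begin{lemma}\label{lemma a priori}
There is $\eps_0>0$ such that the following hold if $\eps\leq\eps_0$.
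\begin{enumerate}
\item $|x|\geq1/2$ on $\Sigma$, and Lipschitz functions satisfy
\begin{equation}\label{eq sobolev}
\|f\|_{L^2}\leq C\big(\|\nabla f\|_{L^1}+\|f\|_{L^1}\big).
\end{equation}
\item $Q+T+I\leq C\eps$.
\item $m\leq C\big(I+(QI)^{1/3}\big)$ and $T\leq C\big(Q^{1/2}I+(QI)^{2/3}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf First property.} We start in the Euclidean metric. By \eqref{eq excess}, $\|H-2x\cdot\nu\|_{L^2}\leq2\eps^{1/2}$. Insert $|H|\leq2+|H-2x\cdot\nu|$ into the Michael--Simon inequality. For small $\eps_0$, the second contribution is absorbed on the left and \eqref{eq sobolev} follows. By H\"older's inequality, the term $\|f\|_{L^1}$ can be dropped if $f$ vanishes outside a set of area at most a universal $a_0>0$.

Let $V(r)$ be the area of the part of $\Sigma$ in $B_r(0)$. By \eqref{eq excess}, $V(3/4)\leq C\eps\leq a_0$. Applying the inequality to Lipschitz approximations of the indicator function of $B_r(0)$, we find $V^{1/2}\leq CV'$ for almost every $r<3/4$. If $V(1/2)>0$, integration gives $V(3/4)\geq c$, which is false for small $\eps_0$. So $|x|\geq1/2$. The two metrics on $\Sigma$ are now comparable, and everything above holds in the cylinder as well.

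{\bf Second property.} This follows from \eqref{eq excess}, since $\tau\leq2|x^T|$, $\rho\leq1-|x|^2$ and
\[
\frac h2=|x|\Big(\frac H2-x\cdot\nu\Big)-(y\cdot\nu)\big(1-|x|^2\big).
\]

{\bf Third property.} We use Stampacchia's truncation method. Let $f=(\rho-t)_+$, $\mu(t)=\sigma(\{\rho>t\})$ and $F(t)=\int f$. For $t>I/a_0$ we have $\mu(t)\leq a_0$, so
\[
\|f\|_{L^2}^2\leq C\mu\int|\nabla f|^2=-C\mu\int f\Delta\rho\leq C\mu\,Q^{1/2}\|f\|_{L^2}.
\]
Hence $F\leq CQ^{1/2}\mu^{3/2}$. As $F'=-\mu$, the function $F^{1/3}$ decreases at a rate of at least $cQ^{-1/3}$ on $(I/a_0,m)$. Since $F\leq I$, the bound on $m$ follows. Finally,
\[
T=-\int\rho\,\Delta\rho\leq(mIQ)^{1/2}.\qedhere
\]
\end{proof}

The next lemma does not involve the size of $N$. This is what makes our estimates uniform in the number of sheets. We regard gradients and Hessians on $S^2$ as taking values in $\R^3$ and $\R^{3\times3}$, and write $\|\cdot\|$ for the total variation of a measure.

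\begin{lemma}\label{lemma integrality}
Let $N\in L^1(S^2)$ be integer-valued, and let $\mathsf A,\mathsf b$ be finite measures on $S^2$ with values in $\R^{3\times3}$ and $\R^3$ such that
\begin{equation}\label{eq constancy}
\int_{S^2}N\,\Delta\psi\d y=\int_{S^2}\nabla^2\psi:\mathrm d\mathsf A+\int_{S^2}\nabla\psi\cdot\mathrm d\mathsf b\qquad\forall\ \psi\in C^\infty(S^2).
\end{equation}
Then $\dist\big(\int N\d y,\,4\pi\Z\big)\leq C\big(\|\mathsf A\|+\|\mathsf b\|^{3/2}\big)$.
\end{lemma}

\begin{proof}
We may assume that $\|\mathsf A\|\leq1$. Let $\overline N$ be the mean of $N$ and $v=N-\overline N$. As $N$ is an integer, $e^{2\pi iv}$ is the constant $e^{-2\pi i\overline N}$. It therefore suffices to prove
\begin{equation}\label{eq exponential}
\Big|\int_{S^2}e^{2\pi iv}-1\d y\Big|\leq C\big(\|\mathsf A\|+\|\mathsf b\|^{3/2}\big)
\end{equation}
for \emph{every} $v\in L^1(S^2)$ with mean zero which satisfies \eqref{eq constancy}.

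{\bf Representation.} Averaging over rotations against a smooth approximate identity on $SO(3)$ preserves \eqref{eq constancy} and does not increase the total variations. The left side of \eqref{eq exponential} is continuous on $L^1$. So we may assume that $v,\mathsf A,\mathsf b$ are smooth. Then $v=K\mathsf A+J\mathsf b$, where $K$ and $J$ are the adjoints of
\[
\varphi\mapsto\nabla^2\Delta^{-1}(\varphi-\overline\varphi)\qquad\text{and}\qquad\varphi\mapsto\nabla\Delta^{-1}(\varphi-\overline\varphi).
\]
Both take values in the functions of mean zero. Up to a constant, the Green's function of $S^2$ is $\frac1{2\pi}\log|y-z|$. Hence the kernel of $J$ is $O(|y-z|^{-1})$, and $v_3=J\mathsf b$ satisfies $\|v_3\|_{L^{3/2}}\leq C\|\mathsf b\|$. The operator $K$ is bounded on $L^2$, and the gradient of its kernel is $O(|y-z|^{-3})$.

{\bf Decomposition.} The Calder\'on--Zygmund decomposition at height one \cite[Chapter I, \S\S4--5]{Ste} yields $\mathsf A=\mathsf B+\mathsf G$ and a set $\Omega\subset S^2$ such that
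\[
\|\mathsf G\|_{L^2}^2+|\Omega|+\int_{S^2\setminus\Omega}|K\mathsf B|\d y\leq C\|\mathsf A\|.
\]
So $v_1=K\mathsf B$ and $v_2=K\mathsf G$ satisfy $\int\min\{1,|v_1|\}+v_2^2\d y\leq C\|\mathsf A\|$. From $|e^{is}-1-is|\leq C\min\{|s|,s^2\}$ we obtain the pointwise bound
\[
\big|e^{2\pi iv}-1-2\pi i(v_2+v_3)\big|\leq C\big(\min\{1,|v_1|\}+v_2^2+|v_3|^{3/2}\big).
\]
Since $v_2$ and $v_3$ have mean zero, integration gives \eqref{eq exponential}.
\end{proof}

\begin{lemma}\label{lemma quantisation}
If $\eps\leq\eps_0$ and $\eps_0$ is small enough, there is $k\in\N$ with $\big||\Sigma|-4\pi k\big|\leq C\eps$ and
\begin{equation}\label{eq refined}
|\Sigma|\leq4\pi k+CQ^2-\frac I2,\qquad\W(\Sigma)\geq4\pi k+\frac Q8-CI^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $N(y)$ be the number of points of $\Sigma$ over $y\in S^2$, counted with multiplicity. The Jacobian of $\Pi$ on $\Sigma$ is $|n_\rho|$. For $\psi\in C^\infty(S^2)$, the Laplacian of $\psi\circ\Pi$ on $\Sigma$ is
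\[
\Delta\psi-\nabla^2\psi(n',n')-h\,n'\cdot\nabla\psi,
\]
and it integrates to zero. By the area formula,
\[
\int_{S^2}N\,\Delta\psi\d y=\int_\Sigma\nabla^2\psi(n',n')-(1-|n_\rho|)\,\Delta\psi+h\,n'\cdot\nabla\psi\d\sigma .
\]
As $0\leq1-|n_\rho|\leq\tau^2$, this has the form \eqref{eq constancy} with $\|\mathsf A\|\leq CT$ and $\|\mathsf b\|\leq(QT)^{1/2}$. Moreover, $0\leq\sigma(\Sigma)-\int N\d y\leq T$. Lemma \ref{lemma integrality} provides an integer $k$ with
\[
|\sigma(\Sigma)-4\pi k|\leq C\big(T+(QT)^{3/4}\big)\leq C(T+Q^3).
\]
By \eqref{eq cylinder} and Lemma \ref{lemma a priori}, both $|\Sigma|$ and $\W(\Sigma)$ are within $C\eps$ of $4\pi k$. Since $\W\geq4\pi$, we have $k\geq1$. Using $1-e^{-2\rho}\geq\rho$ on $[0,\log2]$, we also get
\[
|\Sigma|\leq4\pi k+C(T+Q^3)-I,\qquad\W(\Sigma)\geq4\pi k+\frac Q4-C(T+Q^3).
\]
By part (3) of Lemma \ref{lemma a priori}, Young's inequality and the smallness of $Q$, the term $C(T+Q^3)$ is bounded both by $\frac I2+C'Q^2$ and by $\frac Q8+C'I^2$.
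\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem quantisation}]
For $\eps\leq\eps_0$, combine \eqref{eq refined} with $Q+I\leq C\eps$. For $\eps>\eps_0$, take any $k\in\N$ with $\big||\Sigma|-4\pi k\big|\leq4\pi$ and $C\geq4\pi\eps_0^{-2}$.
\end{proof}

\section{Minimisation Problem on the Plane}\label{section plane}

The rescaling $\phi_s(x)=s^2\phi(x/s)$ is the analogue of the one in \cite{Woj}. It satisfies
\[
L(\phi_s)=s^4L(\phi),\qquad\E(\phi_s)=s^2\E(\phi).
\]

\begin{lemma}\label{lemma plane}
\begin{enumerate}
\item $0<\Theta<\infty$.
\item $w_0(4\pi+\delta)\leq4\pi+\Theta\,\delta^{1/2}+o(\delta^{1/2})$ as $\delta\searrow0$.
\item Any finitely many non-negative functions $\phi_l\in C_c^\infty(\R^2)$ satisfy
\begin{equation}\label{eq concavity}
\sum_lL(\phi_l)\leq\Theta^{-2}\Big(\sum_l\E(\phi_l)\Big)^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
A large multiple of any non-trivial bump has $L>0$. By rescaling, the admissible class is non-empty, so $\Theta<\infty$.

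Let $\phi$ be admissible. In normal coordinates at a point of $S^2$, let $\Sigma_s$ be the graph $\rho=\phi_s$, extended by $\rho=0$. It lies in $\overline{B_1(0)}$. On a graph,
\[
\mathrm d\sigma=\sqrt{1+|\nabla\rho|^2}\d y,\qquad|h|=\bigg|\dv\frac{\nabla\rho}{\sqrt{1+|\nabla\rho|^2}}\bigg|,
\]
with derivatives taken on $S^2$. Here $|\nabla\rho|=O(s)$ and $|\nabla^2\rho|=O(1)$ on a set of area $O(s^2)$. So \eqref{eq cylinder} gives
\[
|\Sigma_s|=4\pi+s^4+o(s^4),\qquad\W(\Sigma_s)=4\pi+s^2\E(\phi)+o(s^2).
\]
Theorem \ref{theorem quantisation} applies to $\Sigma_s$ with $k=1$ and shows that $1\leq C\,\E(\phi)^2$. Thus $\Theta>0$.

For the second claim, take $s^4=(1+\eta)\delta$ and use part (2) of Lemma \ref{lemma basics}. Then let $\eta\to0$ and minimise over $\phi$.

Rescaling to $L=1$ shows that $L(\phi_l)\leq\Theta^{-2}\E(\phi_l)^2$ if $L(\phi_l)>0$, and this is trivial otherwise. Summation gives the third claim.
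\end{proof}

\section{Minimisation Problem at $4\pi k$}\label{section critical}

Fix $g<\infty$ and $k\geq2$. We consider surfaces $\Sigma\in\M^g_a$ such that
\begin{equation}\label{eq standing}
|a-4\pi k|+\eps+m+T^{1/2}\leq C_0\lambda
\end{equation}
for a small parameter $\lambda$. Later, $\lambda$ will be $\delta^{1/2}$ above the critical area and $\delta$ below it. Constants may now depend on $g$, $k$ and $C_0$. We set
\[
\Phi=\frac{\lambda}{|\log\lambda|}.
\]

\subsection{Decomposition into Sheets}

\begin{lemma}\label{lemma slopes}
Under \eqref{eq standing}, we have $\int_\Sigma\tau^4\d\sigma\leq C\lambda\Phi$ and $\sigma(\{\tau\geq1/4\})\leq C\Phi^2$.
\end{lemma}

\begin{proof}
Since $\tau=|\nu-(\nu\cdot y)y|$, we have $|\nabla\tau|\leq C(1+|A|)$. The genus enters only through the resulting bound
\begin{equation}\label{eq genus}
\int_\Sigma|\nabla\tau|^2\d\sigma\leq C .
\end{equation}

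{\bf Slope in small balls.} Let $x_0\in\Sigma$. Let $\chi$ equal $1$ on $B_{2C_0\lambda}(x_0)$, vanish outside $B_{\lambda^{3/4}}(x_0)$, and be affine in $\log|x-x_0|$ in between. By Simon's area bound and $Q\leq C\lambda$,
\[
\int|\nabla\chi|^2\leq\frac C{|\log\lambda|},\qquad\int\chi^2|h|\leq C\lambda^{3/4}Q^{1/2}\leq C\Phi .
\]
Testing $\Delta\rho=-hn_\rho$ with $\chi^2\rho$ gives
\[
\int\chi^2\tau^2\leq4m^2\int|\nabla\chi|^2+2m\int\chi^2|h|\leq C\lambda\Phi .
\]
Now let $r\leq2C_0\lambda$, and let $G$ be the function $\rho-\rho(x_0)$ truncated at $\pm2r$. The truncation is inactive on $\Sigma\cap B_r(x_0)$. Testing with $\chi^2G$, we find
\begin{equation}\label{eq flux}
\int_{B_r(x_0)}\tau^2\leq\int\chi^2\,\nabla G\cdot\nabla\rho\leq2r\Big(2\|\nabla\chi\|_{L^2}\|\chi\tau\|_{L^2}+\int\chi^2|h|\Big)\leq Cr\Phi .
\end{equation}

{\bf An interpolation inequality.} Let $\varphi\not\equiv0$ be Lipschitz with $0\leq\varphi\leq8\tau$, and let $r=\|\varphi\|_{L^2}/8\leq C_0\lambda$. Cover $\Sigma$ by balls $B_r$ centred on $\Sigma$ whose doubles $B_{2r}$ have bounded overlap. Let $\zeta$ be a cut-off function between $B_r$ and $B_{2r}$. Applying \eqref{eq sobolev} to $\zeta^2\varphi^2$ and using \eqref{eq flux}, we get
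\[
\int_{B_r}\varphi^4\leq C\int_{B_{2r}}\varphi^2\cdot\int_{B_{2r}}|\nabla\varphi|^2+\frac{\varphi^2}{r^2}\leq Cr\Phi\int_{B_{2r}}|\nabla\varphi|^2+\frac{\varphi^2}{r^2}.
\]
Summing over the balls,
\begin{equation}\label{eq interpolation}
\int_\Sigma\varphi^4\leq C\Phi\,\|\varphi\|_{L^2}\Big(1+\int_\Sigma|\nabla\varphi|^2\Big).
\end{equation}
The choice $\varphi=\tau$ proves the first claim.

{\bf Iteration.} Let $t_i=(1+2^{-i})/8$ and $S_i=\sigma(\{\tau\geq t_i\})$ for $i\geq0$. With
\[
\varphi=\min\Big\{1,\ \frac{(\tau-t_{i+1})_+}{t_i-t_{i+1}}\Big\},
\]
\eqref{eq genus} and \eqref{eq interpolation} give $S_i\leq C\,4^i\,\Phi\,S_{i+1}^{1/2}$. Since the $S_i$ are bounded, it follows that
\[
S_0\leq\prod_{i\geq0}(C\,4^i\,\Phi)^{2^{-i}}\leq C\Phi^2 .\qedhere
\]
\end{proof}

We can now replace $\Sigma$ by $k$ functions on the sphere. The measures $\mu_j$ below record the flux through the necks.

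\begin{lemma}\label{lemma sheets}
Under \eqref{eq standing}, there are Lipschitz functions $\rho_1,\dots,\rho_k:S^2\to[0,m]$, functions $f_j$, measures $\mu_j$ and vector fields $X_j$ on $S^2$ such that
\begin{equation}\label{eq sheets}
-\Delta\rho_j=f_j+\mu_j-\dv X_j
\end{equation}
and the following hold.
\begin{enumerate}
\item $\sigma(\Sigma)=4\pi k+\frac T2+O(\lambda\Phi)$.
\item $\sum_j\int|\nabla\rho_j|^2=T+O(\lambda\Phi)$, \ $\sum_j\int\rho_j\leq I+C\lambda\Phi^2$ \ and \ $\sum_j\int f_j^2\leq Q$.
\item $\|\mu_j\|\leq C\Phi$, \ $\int|X_j|\leq C\lambda^2$ \ and \ $\int|X_j|\,|\nabla\rho_j|\leq C\lambda\Phi$.
\end{enumerate}
In particular, testing \eqref{eq sheets} with $1$ and with $\rho_j$ gives
\begin{equation}\label{eq tested}
\int f_j=O(\Phi),\qquad\int|\nabla\rho_j|^2=\int f_j\rho_j+O(\lambda\Phi).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Finding the graphs.} By \eqref{eq genus} and Lemma \ref{lemma slopes}, $\int_{\{\tau\geq1/4\}}|\nabla\tau|\leq C\Phi$. The coarea formula and Sard's theorem provide $t\in(1/4,1/2)$ such that $\Gamma=\{\tau=t\}$ is a finite union of smooth closed curves of total length at most $C\Phi$. Enclose the projection of each curve in a disc of radius comparable to its length. Whenever two discs meet, replace them by one whose radius is the sum of theirs. We end up with pairwise disjoint closed discs $D_i\subset S^2$ whose interiors cover $\Pi(\Gamma)$ and whose radii add up to at most $C\Phi$.

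Let $U$ be the complement of their interiors. It is compact and connected, and $|S^2\setminus U|\leq C\Phi^2$. The set $\{\tau<t\}\cap\Pi^{-1}(U)$ is compact, and $\Pi$ is a local diffeomorphism on $\{\tau<t\}$. So this set is a finite covering of $U$. Since $\Sigma$ is embedded, its fibres are strictly ordered by $\rho$. Hence it consists of smooth graphs $\rho_1<\dots<\rho_{k'}$ over $U$, on which $|\nabla\rho_j|\leq2\tau\leq1$.

{\bf Counting the graphs.} Let $N_0(y)$ be the number of points of $\{\tau<t\}$ over $y$. Orient $\{\tau<t\}$ by $\Pi$. Stokes' theorem then shows that $N_0$ has total variation at most the length of $\Gamma$. As $N_0=k'$ on $U$, the Sobolev inequality for functions of bounded variation gives $\|N_0-k'\|_{L^2}\leq C\Phi$. By H\"older's inequality on $S^2\setminus U$, we get $\|N_0-k'\|_{L^1}\leq C\Phi^2$. Thus
\[
\int_{\{\tau<t\}}|n_\rho|\d\sigma=4\pi k'+O(\Phi^2).
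\]
Now $|n_\rho|=1-\tau^2/2+O(\tau^4)$, and Lemma \ref{lemma slopes} gives (1) with $k'$ in place of $k$. Since $\sigma(\Sigma)=4\pi k+O(\lambda)$, we have $k'=k$. It also follows that the part of $\Sigma$ outside the graphs has area $O(\Phi^2)$.

{\bf Extension.} Replacing chords of the discs by boundary arcs, we join any two points of $U$ within $U$ by a path of length comparable to their distance. So $\rho_j$ extends to a function $S^2\to[0,m]$ with a universal Lipschitz constant. Set
\[
Y_j=\frac{\nabla\rho_j}{\sqrt{1+|\nabla\rho_j|^2}},\qquad f_j=-\dv Y_j\qquad\text{on }U,
\]
extend both by zero, and let $X_j=\nabla\rho_j-Y_j$. Then \eqref{eq sheets} holds with a measure $\mu_j$ on $\partial U$ whose density with respect to length is at most $1$.

On the graphs, $|f_j|=|h|$, $\mathrm dy\leq\mathrm d\sigma$ and $\tau^2\mathrm d\sigma=Y_j\cdot\nabla\rho_j\d y$. Moreover, $|X_j|\leq|\nabla\rho_j|^3$ on $U$ and $|X_j|\leq C$ on the discs. Claims (2) and (3) now follow from Lemma \ref{lemma slopes} and $|S^2\setminus U|\leq C\Phi^2$.
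\end{proof}

\subsection{Area Above the Critical Value}

\begin{proof}[Proof of Theorem \ref{theorem above}]
{\bf Upper bound.} Combine part (2) of Lemma \ref{lemma plane} with $k-1$ applications of part (3) of Lemma \ref{lemma basics}.

{\bf Set-up for the lower bound.} Let $\lambda=\delta^{1/2}$, and let $\Sigma\in\M^g_{4\pi k+\delta}$ satisfy $\W(\Sigma)\leq w_g(4\pi k+\delta)+\delta$. By the upper bound, $\eps\leq C\lambda$, and hence $Q\leq C\lambda$. For small $\delta$, the integer in Lemma \ref{lemma quantisation} is $k$, and \eqref{eq refined} gives $I\leq C\lambda^2$. Lemma \ref{lemma a priori} now shows that \eqref{eq standing} holds. From \eqref{eq cylinder}, Lemma \ref{lemma sheets} and $\int\rho^2\leq mI\leq C\lambda^3$, we obtain
\begin{equation}\label{eq linearised}
\W(\Sigma)=4\pi k+\frac Q4+O(\delta),\qquad\delta\leq\sum_{j=1}^k\int_{S^2}\frac{|\nabla\rho_j|^2}2-2\rho_j\d y+o(\delta).
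\end{equation}
Fix $\eta\in(0,1)$. Below, the $o$-terms may depend on $\eta$, but the constants $C$ do not.

{\bf Removing the necks.} Let $P_t=e^{t\Delta}$ be the heat semigroup on $S^2$. For $t\leq1$, it satisfies $\|P_t\|_{L^1\to L^2}\leq Ct^{-1/2}$ and $\|\nabla P_t\|_{L^2\to L^\infty}\leq Ct^{-1}$. Put $t=\eta^2\lambda$ and $\phi_j=P_t\rho_j$. Then $\phi_j$ is smooth and non-negative, and has the same integral as $\rho_j$. By \eqref{eq sheets} and duality,
\begin{equation}\label{eq smoothed}
\|\Delta\phi_j\|_{L^2}\leq\|f_j\|_{L^2}+Ct^{-1/2}\Phi+Ct^{-1}\lambda^2=\|f_j\|_{L^2}+o(\lambda^{1/2}).
\end{equation}
Next, we test \eqref{eq sheets} with $P_{2t}\rho_j$. This function takes values in $[0,m]$, and its gradient is at most $Ct^{-1}\|\rho_j\|_{L^2}\leq Ct^{-1}\lambda^{3/2}=o(1)$. Therefore
\[
\int|\nabla\phi_j|^2=\int\nabla\rho_j\cdot\nabla P_{2t}\rho_j=\int f_j\,P_{2t}\rho_j+o(\delta).
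\]
We also have $\|\rho_j-P_{2t}\rho_j\|_{L^2}\leq Ct^{1/2}\|\nabla\rho_j\|_{L^2}\leq C\eta\lambda^{3/2}$ and $\|f_j\|_{L^2}\leq C\lambda^{1/2}$. Comparing with \eqref{eq tested}, we get
\begin{equation}\label{eq no loss}
\int|\nabla\rho_j|^2\leq\int|\nabla\phi_j|^2+C\eta\delta+o(\delta).
\end{equation}

{\bf Passing to the plane.} We use the IMS localisation formula. Choose finitely many smooth functions $\chi_l\geq0$ on $S^2$ with supports of diameter at most $\eta$ such that
\[
\sum_l\chi_l^2=1,\qquad\int\sum_l\chi_l\d y\leq4\pi(1+\eta).
\]
To construct them, cut the sphere into small cells, mollify their indicator functions on a much smaller scale, and normalise. By averaging over rotations, for each $j$ we can rotate this family so that $\phi_{jl}=\chi_l\phi_j$ satisfies $\sum_l\int\phi_{jl}\leq(1+\eta)\int\phi_j$. Moreover,
\[
\sum_l|\nabla\phi_{jl}|^2\geq|\nabla\phi_j|^2,\qquad\Big(\sum_l\|\Delta\phi_{jl}\|_{L^2}^2\Big)^{1/2}\leq\|\Delta\phi_j\|_{L^2}+o(\lambda^{1/2}),
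\]
where the second bound uses $\|\phi_j\|_{W^{1,2}}\leq C\lambda$.

Transfer each $\phi_{jl}$ to $\R^2$ by a stereographic projection which is isometric at a point of $\operatorname{supp}\chi_l$. This preserves the Dirichlet integral, and changes $\int\phi_{jl}$ and $\int|\Delta\phi_{jl}|^2$ by factors $1+O(\eta)$. By \eqref{eq linearised}, \eqref{eq no loss} and \eqref{eq smoothed},
\[
\delta\leq\sum_{j,l}L(\phi_{jl})+C\eta\delta+o(\delta),\qquad\sum_{j,l}\E(\phi_{jl})\leq\frac Q4+C\eta\lambda+o(\lambda).
\]

{\bf Conclusion.} Inequality \eqref{eq concavity} gives $\delta\leq\Theta^{-2}(Q/4)^2+C\eta\delta+o(\delta)$. Letting first $\delta\to0$ and then $\eta\to0$, we find $\liminf\delta^{-1/2}Q/4\geq\Theta$. Together with \eqref{eq linearised}, this is the lower bound.
\end{proof}

\subsection{Area Below the Critical Value}

\begin{proof}[Proof of Theorem \ref{theorem below}]
{\bf Lower bound for the energy.} Let $\Sigma\in\M^g_{4\pi k-\delta}$. We may assume that $\W(\Sigma)\leq4\pi k$. Then $\eps\leq\delta$ and $I\leq C\delta$, and \eqref{eq refined} gives $Q\leq C\delta^2$. By Lemma \ref{lemma a priori}, \eqref{eq standing} holds with $\lambda=\delta$.

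Let $\overline\rho_j$ be the mean of $\rho_j$. The first non-zero eigenvalue of $S^2$ is $2$, so \eqref{eq tested} yields
\[
\int|\nabla\rho_j|^2=\int f_j(\rho_j-\overline\rho_j)+O(\lambda\Phi)\leq\frac14\int f_j^2+\frac12\int|\nabla\rho_j|^2+C\lambda\Phi .
\]
Summing over $j$, we get $T/2\leq Q/4+C\lambda\Phi$. By \eqref{eq cylinder} and Lemma \ref{lemma sheets},
\[
\W(\Sigma)=4\pi k+\frac Q4-\frac T2+O(\lambda\Phi)\geq4\pi k-C\frac{\delta^2}{|\log\delta|}.
\]

{\bf A competitor.} By part (3) of Lemma \ref{lemma basics}, it suffices to treat $k=2$ and $g=0$. We use the rotational spheres of constant mean curvature in $S^2\times\R$ \cite{Ped}. Let $\vartheta$ be the polar angle on $S^2$, let $\kappa>0$ be small, and let $\vartheta_0=2\arctan\kappa$. On $[\vartheta_0,\pi]$, define $\alpha\in[0,\pi/2]$ and $F$ by
\[
\sin\alpha=\kappa\cot(\vartheta/2),\qquad F'=\tan\alpha,\qquad F(\vartheta_0)=0 .
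\]
Since $(\sin\vartheta\sin\alpha)'=-\kappa\sin\vartheta$, the two graphs $\rho=F(\pi)\pm F(\vartheta)$ have $|h|=\kappa$. They meet vertically along $\vartheta=\vartheta_0$. Near this circle, $\vartheta$ is an even function of $\rho-F(\pi)$ which solves a regular second order ODE. So the graphs form a smooth embedded sphere $\Sigma_\kappa\subset\{\rho\geq0\}$.

Substitute $q=\cot^2(\vartheta/2)\in[0,\kappa^{-2}]$. On each graph,
\[
n_\rho^2=1-\kappa^2q,\qquad\mathrm d\sigma=\frac{4\pi\d q}{(1+q)^2\sqrt{1-\kappa^2q}} .
\]
Using \eqref{eq cylinder} and $\sqrt{1-s}\leq1-s/2$, we find
\[
\W(\Sigma_\kappa)=8\pi\int_0^{\kappa^{-2}}\frac{\sqrt{1-\kappa^2q}}{(1+q)^2}\d q+O(\kappa^2)\leq8\pi-8\pi\kappa^2|\log\kappa|+C\kappa^2 .
\]
Furthermore,
\[
F(\pi)=\int_0^{\kappa^{-2}}\frac{\kappa\d q}{(1+q)\sqrt{1-\kappa^2q}}=2\kappa|\log\kappa|+O(\kappa),\qquad\sigma(\Sigma_\kappa)\geq\frac{8\pi}{1+\kappa^2}.
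\]
By the symmetry of the two graphs,
\[
|\Sigma_\kappa|\geq e^{-2F(\pi)}\sigma(\Sigma_\kappa)\geq8\pi-32\pi\kappa|\log\kappa|-C\kappa .
\]
For $\kappa=\frac{(1-\eta)\,\delta}{32\pi|\log\delta|}$ with fixed $\eta\in(0,1)$ and small $\delta$, the area exceeds $8\pi-\delta$. By part (2) of Lemma \ref{lemma basics},
\[
w_0(8\pi-\delta)\leq8\pi-\frac{(1-\eta)^2-o(1)}{128\pi}\,\frac{\delta^2}{|\log\delta|}.
\]
It remains to let $\eta\to0$.
\end{proof}

\section{The Large Area Limit}\label{section large area}

\begin{proof}[Proof of Theorem \ref{theorem large area}]
{\bf Upper bounds.} Lemmas \ref{lemma basics} and \ref{lemma plane} give $w_0(4\pi)\leq4\pi$. Hence
\[
w_g(4\pi k-\delta)\leq w_0(4\pi k)\leq4\pi k .
\]
They also give $w_0(4\pi+\delta)\leq4\pi+C\delta^{1/2}$ for small $\delta$. This extends to all $\delta\leq2\pi$, because $w_0(4\pi+\delta)\leq w_0(8\pi)\leq8\pi$. Finally, $w_g(4\pi k+\delta)\leq w_0(4\pi+\delta)+4\pi(k-1)$.

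{\bf Lower bounds.} Let $\Sigma\in\M_a^g$ with $a=4\pi k\pm\delta$, and let $k'$ be the integer from Theorem \ref{theorem quantisation}. Then $|a-4\pi k'|\leq\eps+C\eps^2$.

If $k'\neq k$, the left side is at least $2\pi$. So $\eps$ is bounded below by a universal constant, and all claims hold for suitable $c$ and $C$.

If $k'=k$ and $a=4\pi k+\delta$, the theorem gives $\delta\leq C\eps^2$. If $k'=k$ and $a=4\pi k-\delta$, then $\delta\leq\eps+C\eps^2$, which implies $\eps\geq c\,\delta$ and $\eps\geq\delta-C\delta^2$.

{\bf The limit.} By Lemma \ref{lemma basics}, $0\leq e_g(a+4\pi)\leq e_g(a)$. So $e_g(a+4\pi j)$ converges as $j\to\infty$. The limit is periodic, and it inherits the bounds because they do not depend on $k$.
\end{proof}

\section{Conclusion}\label{section conclusion}

The least energy of a surface of area $a$ in the unit ball behaves as follows.

\begin{enumerate}
\item $a\leq4\pi$. Here $w_g(a)=4\pi$, and the confinement plays no role.

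\item $a$ slightly above $4\pi k$, $k\geq2$. The energy rises like $(a-4\pi k)^{1/2}$, with bounds that are uniform in $k$ and in the topology. For bounded genus, the coefficient is $\Theta$, and it is realised by a single bump in the innermost sheet. We have characterised $\Theta$ variationally, but have not computed it. We do not know whether the coefficient is the same for $g=\infty$.

\item $a$ slightly below $4\pi k$, $k\geq2$. The function $w_g$ has a horizontal tangent at $4\pi k$ from the left, but is not constant there. For bounded genus, the gain has order $\delta^2/|\log\delta|$. We have not determined its coefficient. We expect that it depends on $g$ and that the logarithm disappears for $g=\infty$, but we have not proved either statement.

\item $a\to\infty$. The excess energy $w_g(a)-a$ has no limit. Averaging over many sheets does not make a non-integer number of spheres cheap, and the staircase of the previous two regimes persists in a periodic limit profile. The values of this profile between the critical areas remain unknown.
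\end{enumerate}

\appendix

\section{Proofs of Basic Properties}

\begin{proof}[Proof of Lemma \ref{lemma basics}]
In this proof, we work in the Euclidean metric.

{\bf First claim.} The first variation formula for the vector field $x$ reads $\int H\,x\cdot\nu\d\H^2=2|\Sigma|$. Expand the square in \eqref{eq excess} and use $(x\cdot\nu)^2+|x^T|^2=|x|^2$.

{\bf Second claim.} Shrinking $\Sigma$ towards the origin until it has area $a$ does not change $\W$.

{\bf Third claim.} Let $\Sigma\in\M^g_a$ and $r=\max_\Sigma|x|<1$. Choose $R\in(r,1)$ so close to $1$ that
\[
(R/r)^2a+4\pi R^2>a+4\pi .
\]
The surface $\Sigma'=(R/r)\Sigma$ touches $\partial B_R(0)$ at some point $p$. Let $S\subset B_1(0)$ be a slightly larger round sphere which encloses $B_R(0)$ and touches it only at $p$.

Near $p$, the surfaces $\Sigma'$ and $S$ are graphs $z=u_1(\xi)$ and $z=u_2(\xi)$ over their common tangent plane, with the $z$-axis pointing outwards. We have $u_i=O(|\xi|^2)$, and $u_1<u_2$ for $\xi\neq0$. Multiply both functions by $\zeta(|\xi|/t)$, where $\zeta$ is smooth, vanishes on $[0,1]$, is positive on $(1,\infty)$ and equals $1$ on $[2,\infty)$. Second derivatives stay bounded, so area and energy change by $O(t^2)$. The two surfaces now share the flat disc $|\xi|\leq t$ and are otherwise disjoint.

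For $\ell\ll t$, let $b=\ell\arcosh(t/\ell)$ and translate the outer surface by $2b$ in the $z$-direction. This makes the surfaces disjoint. Replace the two flat discs by the catenoid
\[
z=b\pm\ell\arcosh(|\xi|/\ell)\qquad\text{for }\ell\leq|\xi|\leq t/2,
\]
interpolated with a cut-off function to the constants $2b$ and $0$ on $t/2\leq|\xi|\leq t$. The catenoid is minimal. For fixed $t$, its two halves differ from these constants by $O(\ell)$ in $C^2$ on the annulus. So this step changes area and energy by $o(1)$ as $\ell\to0$.

For small $t$ and $\ell$, the resulting surface is connected, embedded in $B_1(0)$ and of the same genus as $\Sigma$. Its area exceeds $a+4\pi$, and its energy is arbitrarily close to $\W(\Sigma)+4\pi$. The second claim completes the proof.
\end{proof}

\end{document}
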